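\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{ex}{Example}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bT}{\mathbb T}
\newcommand{\bG}{\mathbb G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\dG}{{\rm d}\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[On the Heat Flux Through Anharmonic Interfaces]{On the Heat Flux Through Anharmonic Interfaces\\ Between Harmonic Quantum Crystals}
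\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the sharp upper limit on the heat flux through a bounded anharmonic interface between two harmonic quantum crystals in any dimension; the corresponding Kapitza conductance is the harmonic mean of the two ballistic conductances. We also show that, below this limit, the flux can be prescribed independently at any finite number of temperature pairs, to arbitrary accuracy. In particular, there are nearly perfect thermal diodes that carry nearly the maximal flux.
\end{abstract}

\maketitle

\section{Introduction}

Heat in an insulating crystal is carried by phonons. In the harmonic approximation, and in units where $\hbar=k_B=1$, a mode with wave vector $k$ and frequency $\gamma(k)$ has mean occupation $n(k)=(e^{\gamma(k)/T}-1)^{-1}$ at temperature $T$. If the crystal fills a half-space, the energy that reaches its surface per unit time and area is
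\[
E(T)=\int_{\partial_1\gamma>0}\gamma(k)\,n(k)\,\partial_1\gamma(k)\,\frac{dk}{(2\pi)^d}.
\]
The derivative $G=E'(T)$ is called the ballistic conductance. When two crystals at temperatures $T_1$ and $T_2$ are joined, a net flux $J$ passes from the first to the second. For small temperature differences, $J/(T_1-T_2)$ is the thermal boundary conductance, or Kapitza conductance \cite{SP,MWD}. It depends on what is placed between the crystals. How large can it be?

A harmonic interface preserves the frequency of each phonon. The flux is then given by the Landauer formula, and it can be bounded by counting channels at each frequency. This leads to the phonon radiation limit \cite{SP} and to its refinements \cite{VMCR}. Conductances well above the radiation limit have been measured \cite{SM,LC} and are attributed to inelastic scattering. When such scattering is allowed, the ceiling in common use is that of the maximum transmission model \cite{DC,Wil}. There, every phonon arriving from the side with the smaller ballistic conductance is transmitted, which gives $\min(G_1,G_2)$. To our knowledge, neither this value nor any other has been shown to be the optimal bound for an anharmonic Hamiltonian dynamics.

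We settle this question for two harmonic crystals coupled by an arbitrary bounded interaction of the type considered in \cite{NRSS,NSSSZ}. No smallness is assumed. The supremum of the conductance turns out to be
\begin{equation}\label{eq:harm}
\frac{2G_1G_2}{G_1+G_2}.
\end{equation}
Thus the maximum transmission value is not an upper bound unless $G_1=G_2$, and for very dissimilar crystals it can be exceeded by a factor close to two. Our temperatures are always those of the incident phonons, so this factor is unrelated to the corrections that arise from using local temperatures near the interface \cite{SYFR}. We find the optimal bound at every temperature difference. For identical crystals it says that no anharmonic interface conducts better than the uninterrupted crystal.

The bound expresses that the outgoing phonons must be able to carry off the entropy brought in by the incoming ones. This principle underlies the Landsberg limit for radiation \cite{LT} and the single-channel bounds of Pendry \cite{Pen} and of Blencowe and Vitelli \cite{BV}, which are the closest predecessors of our upper bound. Bounds of another kind, which depend on the junction, are given in \cite{TS}. We derive the principle from the dynamics by means of the entropy balance of \cite{JP,Rue}.

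Most of our work goes into the converse, which we prove in a strong form. Given finitely many pairs of temperatures, and for each pair a flux allowed by the bound, we construct one time-independent interface that produces all of these fluxes to any desired accuracy. Hence there is no trade-off between the magnitude of the flux and thermal rectification \cite{TPC} or negative differential thermal resistance \cite{LWC}. Earlier studies of these effects in anharmonic systems rely mostly on simulations or approximation schemes; see \cite{Per,BEFPT}.

Our interface is a long sequence of weak scatterers. As in \cite{NSSSZ}, we perturb the infinite harmonic system directly and control the perturbation through commutators of Weyl operators. Each scatterer is described by a Dyson series that converges uniformly in time, a method that goes back to Botvich and Malyshev \cite{BM} and, for oscillators, to Maassen \cite{Maa}. Between two scatterers, dispersion makes the state quasi-free again, in the spirit of Lanford and Robinson \cite{LR}. The sequence therefore integrates a Boltzmann equation whose collision kernel is at our disposal, and we use this freedom to follow a path of increasing entropy.

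The interfaces obtained in this way may be very thick. They involve momenta as well as displacements, and their coefficients decay rapidly but need not have finite range. We do not address the optimal constant for narrower classes of interfaces, or anharmonicity in the bulk.

Section~\ref{sec:model} defines the model and the set of admissible fluxes. The upper bound is Theorem~\ref{thm:upper} in Section~\ref{sec:upper}. Weak scatterers are analyzed in Section~\ref{sec:weak}, and the collision operators they produce in Section~\ref{sec:coll}. These results are combined in Section~\ref{sec:exist} to prove the converse, Theorem~\ref{thm:exist}.

\section{Harmonic Crystals and Their Interfaces}\label{sec:model}

Here we describe the two crystals, the couplings we allow between them, and the flux.

\subsection{The modes of the two crystals}
Let $d\ge1$. For $\alpha=1,2$, crystal $\alpha$ has one oscillator at each site of $\{1,2,\dots\}\times\bZ^{d-1}$. Its formal Hamiltonian is
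\[
H_\alpha=\frac12\sum_y\big(p_y^2+m_\alpha^2q_y^2\big)+\frac{c_\alpha^2}{2}\sum_{\{y,y'\}:\,|y-y'|=1}(q_y-q_{y'})^2,
\]
where $m_\alpha\ge0$, $c_\alpha>0$, and $q=0$ on the layer $\{0\}\times\bZ^{d-1}$. Its modes are labeled by $k=(k_1,k_\parallel)\in\Omega_\alpha=(0,\pi)\times\bT^{d-1}$ and have frequencies
\[
\gamma(k)=\Big(m_\alpha^2+4c_\alpha^2\sum_{i=1}^d\sin^2(k_i/2)\Big)^{1/2}.
\]
We write $\Omega$ for the disjoint union of $\Omega_1$ and $\Omega_2$, and $1_\alpha$ for the indicator function of $\Omega_\alpha$.

Time translations and translations parallel to the surface form the group $\bG=\bR\times\bZ^{d-1}$, with elements $g=(t,x)$ and Haar measure $dg$. The map $\xi(k)=(\gamma(k),k_\parallel)$ identifies each $\Omega_\alpha$ with an open subset of the dual group $\bR\times\bT^{d-1}$. We equip $\Omega$ with the measure
\[
d\nu=(2\pi)^{-d}d\xi=(2\pi)^{-d}\,\partial_1\gamma\,dk,
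\]
and let $u_g$ be multiplication by $e^{ig\cdot\xi}$ on $L^2(\Omega,\nu)$. Let $\cS=C_c^\infty(\Omega)$. For $f,h\in\cS$, the function $\la f,u_gh\ra$ decays rapidly in $g$, that is, faster than any power. Its integral over $\bG$ vanishes, because $\gamma>0$ on $\Omega$. If $f\in\cS$ is supported in one crystal, Plancherel's theorem gives
\begin{equation}\label{eq:planch}
\int_\bG|u_gf\ra\la u_gf|\,dg=|f|^2,
\end{equation}
where the right side is a multiplication operator.

Let $a(f)$ be the annihilation operators, $\Phi(f)=2^{-1/2}(a(f)+a^*(f))$, $W(f)=e^{i\Phi(f)}$, and $\cN(f)=a^*(f)a(f)$. Then
\begin{equation}\label{eq:ccr}
[W(f),W(h)]=-2i\sin\big(\tfrac12\Im\la f,h\ra\big)W(f+h),\qquad [a(f),W(h)]=\tfrac{i}{\sqrt2}\la f,h\ra W(h).
\end{equation}
The oscillator at the site $(j,x)$ of crystal $\alpha$ is given by $q=\Phi(\varphi)$ and $p=\Phi(i\gamma\varphi)$, with
\[
\varphi(k)=\frac{2\sin(jk_1)}{c_\alpha\sqrt{\sin k_1}}\,e^{ix\cdot k_\parallel}\,1_\alpha(k).
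\]
The harmonic dynamics and the translations act by $\tau_g(W(f))=W(u_gf)$. We write $\tau_t$ and $u_t$ when $x=0$.

Let $\cD$ be the set of $f$ for which $\Phi(f)$ is a real linear combination of the $q_y$ and $p_y$ with rapidly decaying coefficients. Then $\cS\subset\cD$. Every $f\in\cD$ is smooth on $\Omega$ and satisfies
\begin{equation}\label{eq:edge}
|f(k)|^2\le C\sin k_1 .
\end{equation}

A smooth function $n\ge0$ on $\Omega$ defines a quasi-free state $\omega_n$ by
\[
\chi_n(f):=\omega_n(W(f))=e^{-\|f\|_n^2/4},\qquad \|f\|_n^2=\int(1+2n)|f|^2d\nu<\infty .
\]
We work in its GNS representation \cite{AW,BR}. For a pair $T=(T_1,T_2)$ of positive temperatures, put $\beta_\alpha=1/T_\alpha$ and $n_T=(e^{\beta_\alpha\gamma}-1)^{-1}$ on $\Omega_\alpha$. The initial state is $\omega=\omega_{n_T}$, and its cyclic vector is denoted by $\Psi$. By \eqref{eq:edge}, $\|f\|_{n_T}<\infty$ for $f\in\cD$, also when $m_\alpha=0$.

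\subsection{Interfaces and the heat flux}
An \emph{interface} is a self-adjoint operator of the form
\begin{equation}\label{eq:V}
V=\int_{\bR^r}W(z_1h_1+\dots+z_rh_r)\,\mu(dz),\qquad \int(1+|z|^2)\,|\mu|(dz)<\infty,
\end{equation}
where $h_1,\dots,h_r\in\cD$ and $\mu$ is a complex measure. By splitting the $h_j$, we may assume that each is supported in one crystal.

\begin{ex}
Any real Schwartz function, or smooth periodic function, of finitely many displacements in the two crystals is an interface. So is every self-adjoint element of $\cW$, the space of finite linear combinations of the $W(h)$ with $h\in\cS$.
\end{ex}

The operator $V$ is the coupling per unit area. For finite $\Lambda\subset\bZ^{d-1}$, put $V_\Lambda=\sum_{x\in\Lambda}\tau_{(0,x)}(V)$. The perturbed dynamics is the group of automorphisms
\[
\tau^V_t(A)=U_t^*\tau_t(A)U_t,\qquad i\partial_tU_t=\tau_t(V_\Lambda)U_t,\quad U_0=1;
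\]
see \cite[Section 5.4.1]{BR} and \cite{NSSSZ}.

Let $b$ be a bounded real function on $\Omega$, or a self-adjoint operator of finite rank whose range consists of vectors with finite norm $\|\cdot\|_{n_T}$. Its second quantization satisfies
\begin{equation}\label{eq:dG}
[\dG(b),W(f)]=W(f)\big(\Phi(ibf)+\tfrac12\la f,bf\ra\big).
\end{equation}
When $b$ has infinite rank we take this as the definition of the left side. By its Dyson series, $U_t$ is an integral of Weyl operators against a measure with finite second moment. We may therefore define the change of $\dG(b)$ up to time $t$ by
\[
\Delta(b)=\omega\big(U_t^*[\dG(b),U_t]\big).
\]
The energy gained by crystal $\alpha$ is $\Delta(\gamma1_\alpha)=\la U_t\Psi,L_\alpha U_t\Psi\ra$. Here $L_\alpha$ generates the harmonic dynamics of that crystal and $L_\alpha\Psi=0$. Conservation of $L_1+L_2+V_\Lambda$ gives
\begin{equation}\label{eq:cons}
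|\Delta(\gamma1_1)+\Delta(\gamma1_2)|\le2|\Lambda|\,\|V\|.
\end{equation}

A \emph{limiting flux} of $V$ at $T$ is a limit point of
\[
\frac{\Delta(\gamma1_2)}{|B|},\qquad B=[0,t]\times\Lambda,\quad |B|=t|\Lambda|,
\]
as $t\to\infty$ and $\Lambda\uparrow\bZ^{d-1}$ through cubes. No relation between $t$ and $\Lambda$ is imposed, so both iterated limits are covered. For $d=1$, $\Lambda$ is a single point. Limiting fluxes exist by \eqref{eq:mult} below.

\subsection{Admissible fluxes}
Define
\[
E_\alpha=\int_{\Omega_\alpha}\gamma n_T\,d\nu,\qquad G_\alpha=\frac{dE_\alpha}{dT_\alpha},\qquad \psi_\alpha(\beta)=-\int_{\Omega_\alpha}\log(1-e^{-\beta\gamma})\,d\nu,
\]
and
\[
\sigma_\alpha(E)=\inf_{\beta>0}\big(\beta E+\psi_\alpha(\beta)\big).
\]
Let $s(n)=(1+n)\log(1+n)-n\log n$. For $E>0$, $\sigma_\alpha(E)$ is the entropy flux $\int_{\Omega_\alpha}s(n)\,d\nu$ of the Planck distribution with energy flux $E$. It is smooth and strictly concave, and its derivative is the inverse temperature. Moreover $\sigma_\alpha(0)=0$, and $\sigma_\alpha(E)=-\infty$ for $E<0$.

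We call $J$ \emph{admissible} at $T$ if
\begin{equation}\label{eq:adm}
\Sigma(J):=\sigma_1(E_1-J)+\sigma_2(E_2+J)\ \ge\ \Sigma(0).
\end{equation}
The function $\Sigma$ is strictly concave on $[-E_2,E_1]$, with
\[
\Sigma'(0)=\beta_2-\beta_1,\qquad \Sigma''(0)=-\frac1{T_1^2G_1}-\frac1{T_2^2G_2}.
\]
The admissible fluxes therefore form a closed interval with endpoints $0$ and $J_{\max}(T)$, where $J_{\max}(T)$ has the sign of $T_1-T_2$. By Taylor's formula,
\begin{equation}\label{eq:lin}
\lim_{T_1\to T_2}\frac{J_{\max}(T)}{T_1-T_2}=\frac{2G_1G_2}{G_1+G_2}.
\end{equation}

\begin{ex}
If the crystals are identical, then $\Sigma(E_1-E_2)=\Sigma(0)$. Hence $J_{\max}=E_1-E_2$, which is the flux in the uninterrupted crystal. For $d=1$ and $T_1>T_2$ this is at most $\pi(T_1^2-T_2^2)/12$, which is Pendry's bound.
\end{ex}

\section{An Upper Bound on the Flux}\label{sec:upper}

We now derive \eqref{eq:adm} from the dynamics. The point is that only about $\nu(Q)|B|$ modes from a set $Q\subset\Omega$ meet the interface within the space-time region $B$.

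\begin{thm}\label{thm:upper}
For every interface and every pair of temperatures, all limiting fluxes are admissible.
\end{thm}

\begin{proof}
\emph{Step 1: a formula for $\Delta(b)$.} Differentiating $U_t^*a(f)U_t$ and using \eqref{eq:ccr}, we find
\begin{equation}\label{eq:heis}
U_t^*a(f)U_t=a(f)+\sum_j\int_B\la f,u_gh_j\ra F_{j,g}\,dg,
\end{equation}
where the operators $F_{j,g}$ do not depend on $f$ and have norm at most $\int|z|\,|\mu|(dz)$. With $\iota=\sum_j\int_Bu_gh_j\otimes F_{j,g}\Psi\,dg$, it follows that
\begin{equation}\label{eq:Delta}
\Delta(b)=2\Re\sum_j\int_B\omega\big(a^*(bu_gh_j)F_{j,g}\big)\,dg+\la\iota,(b\otimes1)\iota\ra
\end{equation}
for $b$ of finite rank. The formula extends to bounded functions $b$ by dominated convergence. To see this, replace $b$ by $\Pi b\Pi$, where $\Pi\uparrow1$ are finite-rank projections that commute with the indicator functions of the sets $\{2^i\le1+n_T<2^{i+1}\}$.

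By Plancherel's theorem, the measures
\[
\mathfrak m_B(d\xi)=\frac1{|B|}\sum_j\Big\|\int_Be^{ig\cdot\xi}F_{j,g}\Psi\,dg\Big\|^2d\xi
\]
have uniformly bounded mass. Hence, for functions $b$,
\begin{equation}\label{eq:mult}
|\Delta(b)|\le C|B|\sum_j\Big(\|bh_j\|_{n_T}+\big\|b|h_j|^2\big\|_\infty\Big).
\end{equation}
Fix a sequence of boxes $B$ along which the flux tends to $J$. Passing to a subsequence, we may assume that $\mathfrak m_B$ converges vaguely to a finite measure $\mathfrak m$.

\emph{Step 2: counting modes.} Call $Q\subset\Omega_\alpha$ a cell if it is an open rectangle in the coordinates $\xi$, has compact closure in $\Omega_\alpha$, and satisfies $\mathfrak m(\partial Q)=0$. The space $L^2(Q,\nu)$ has the Fourier basis $e_y=\nu(Q)^{-1/2}e^{iy\cdot\xi}$, where $y$ runs over a lattice of density $\nu(Q)$ in $\bR^d$. Let $\Pi_Q$ project onto the span of those $e_y$ for which $y$ lies in the convex hull $\bar B$ of $B$. Its rank is $\nu(Q)|B|+o(|B|)$. We claim that
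\begin{equation}\label{eq:folner}
\Delta(1_Q-\Pi_Q)=o(|B|).
\end{equation}

Take $\zeta\in C_c^\infty(Q)$ with $0\le\zeta\le1$, and split $1_Qh_j=\zeta h_j+(1_Q-\zeta)h_j$ in \eqref{eq:Delta}. The coefficients $\la e_y,u_g\zeta h_j\ra$ decay rapidly in $|y-g|$. Therefore
\[
\int_B\|(1_Q-\Pi_Q)u_g\zeta h_j\|\,dg+\sum_{y\notin\bar B}\Big(\int_B|\la e_y,u_g\zeta h_j\ra|\,dg\Big)^2=o(|B|).
\]
It follows that
\[
\limsup\frac{|\Delta(1_Q-\Pi_Q)|}{|B|}\le C\|1_Q-\zeta\|_2+C\int_{\bar Q}(1-\zeta)^2\,d\mathfrak m .
\]
Letting $\zeta\uparrow1_Q$ proves \eqref{eq:folner}.

\emph{Step 3: entropy.} The modular operator of $\omega$ is $e^{-\beta_1L_1-\beta_2L_2}$. The entropy of $\omega(U_t^*\,\cdot\,U_t)$ relative to $\omega$ is therefore $\sum_\alpha\beta_\alpha\Delta(\gamma1_\alpha)$; see \cite{OP,JP,Rue}. Let $A=\sum_Q\lambda_Q\dG(\Pi_Q)$, where the sum is over finitely many disjoint cells and $\lambda_Q\in\bR$. Restrict both states to the abelian algebra generated by the $\dG(\Pi_Q)$. Monotonicity of the relative entropy and the Gibbs variational inequality give
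\begin{equation}\label{eq:gibbs}
\omega(A)+\sum_Q\lambda_Q\Delta(\Pi_Q)\le\sum_\alpha\beta_\alpha\Delta(\gamma1_\alpha)+\log\omega(e^A).
\end{equation}

Given $\beta_1',\beta_2'>0$, choose $\lambda_Q=(\beta_\alpha-\beta'_\alpha)\gamma_Q$, where $\gamma_Q$ is a value of $\gamma$ on $Q\subset\Omega_\alpha$. Take cells contained in $\{\sin k_1>\eps/2\}$ that cover $\{\sin k_1\ge\eps\}$ up to a null set. We have
\[
1-\big(e^{(\beta_\alpha-\beta_\alpha')\gamma}-1\big)n_T=\frac{1-e^{-\beta_\alpha'\gamma}}{1-e^{-\beta_\alpha\gamma}}>0 .
\]
Hence, if the cells are small enough, $\omega(e^A)$ is finite and is given by the usual formula for a quasi-free state,
\[
\omega(e^A)=\prod_Q\det\big(1-(e^{\lambda_Q}-1)\Pi_Qn_T\Pi_Q\big)^{-1}.
\]

Divide \eqref{eq:gibbs} by $|B|$ and pass to the limit along the sequence. Then let the diameter of the cells, and finally $\eps$, tend to zero. By \eqref{eq:folner} we may replace $\Delta(\Pi_Q)$ by $\Delta(1_Q)$. By \eqref{eq:mult} and \eqref{eq:edge} we may replace $\sum_Q\gamma_Q1_Q$ by $\gamma$. Writing $J_1=-J$ and $J_2=J$, and using \eqref{eq:cons}, we obtain
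\[
\sum_\alpha(\beta_\alpha-\beta'_\alpha)(E_\alpha+J_\alpha)\le\sum_\alpha\big(\beta_\alpha J_\alpha+\psi_\alpha(\beta'_\alpha)-\psi_\alpha(\beta_\alpha)\big).
\]
Equivalently, $\Sigma(0)\le\sum_\alpha\big(\beta'_\alpha(E_\alpha+J_\alpha)+\psi_\alpha(\beta'_\alpha)\big)$. The infimum of the right side over $\beta_1',\beta_2'$ is $\Sigma(J)$.
\end{proof}

\section{Weak Scatterers}\label{sec:weak}

A wave packet $u_tf$ with $f\in\cS$ comes in from the bulk, is reflected at the surface, and leaves. Consequently, if we translate several elements of $\cW$ by widely separated times, every packet meets them one after the other. This section describes the effect of such a sequence.

\subsection{A commutator estimate}
Let $K=K^*=\sum_l\kappa_lW(h_l)\in\cW$, and write $K_g=\tau_g(K)$. Set
\[
|f|_K=\sum_l|\kappa_l|\int_\bG|\la u_gh_l,f\ra|\,dg\qquad(f\in\cS).
\]
We call $K$ a \emph{weak scatterer} if $|h_l|_K\le1/4$ for all $l$. For any $K=K^*\in\cW$, the operator $\lambda K$ is a weak scatterer when $\lambda>0$ is small. For an interval $I$, consider the Dyson series
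\begin{equation}\label{eq:dyson}
S_I(A)=\sum_{j\ge0}i^j\int_{t_1<\dots<t_j,\ t_i\in I}[K_{g_1},[K_{g_2},\dots[K_{g_j},A]\dots]]\,dg_1\cdots dg_j,
\end{equation}
where $g_i=(t_i,x_i)$. For $A=W(f)$, by \eqref{eq:ccr}, the integrand of order $j$ is a sum over $l_1,\dots,l_j$ of terms $w_j\,W(f+\sum_iu_{g_i}h_{l_i})$. The scalar coefficients $w_j$ do not depend on $I$. The next lemma is a form of the tree estimates of \cite{BM,Maa,BMa}.

\begin{lem}\label{lem:tree}
If $K$ is a weak scatterer, $f\in\cS$, and $\ell\ge0$ is an integer, then
\[
\sum_{l_1,\dots,l_j}\int_{t_1<\dots<t_j}\big(1+\max_i|g_i|\big)^\ell|w_j|\,dg_1\cdots dg_j\le C_{\ell,f}\,j^\ell(e/4)^j\qquad(j\ge1).
\]
\end{lem}

\begin{proof}
Put $f_i=u_{g_i}h_{l_i}$. By \eqref{eq:ccr},
\[
|w_j|\le\prod_{i=1}^j|\kappa_{l_i}|\Big(|\la f_i,f\ra|+\sum_{i'>i}|\la f_i,f_{i'}\ra|\Big).
\]
Expanding the product gives a sum over certain trees on the vertices $f,f_1,\dots,f_j$, rooted at $f$. Enlarge it to the sum over all trees. The result is symmetric in the pairs $(g_i,l_i)$, so the ordered integral is $1/j!$ times the unrestricted one.

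Now integrate and sum, starting from the leaves. An edge at the root contributes at most $a=1+|f|_K$, and any other edge at most $1/4$. By Cayley's formula, the total is at most
\[
\frac{a(a+j/4)^{j-1}}{j!}\le e^{4a}(e/4)^j .
\]
For $\ell\ge1$, place the root at $g=0$ and bound the weight by $j^{\ell-1}\sum(1+|g_i-g_{i'}|)^\ell$, summed over the edges. In each of these $j$ terms only one edge integral changes, and it remains bounded.
\end{proof}

Thus $S_\bR(W(f))=\int W(h)\,\mu_f(dh)$ for a finite complex measure $\mu_f$ on $\cS$. For a bounded Borel function $\chi$ on $\cS$ we define
\[
(M_K\chi)(f)=\int\chi(h)\,\mu_f(dh).
\]

\subsection{Scatterers in series}
Let $K_1,\dots,K_N$ be weak scatterers. For $L>0$, consider the interface
\begin{equation}\label{eq:series}
V=\sum_{j=1}^NV_j,\qquad V_j=\tau_{-(j-1/2)L}(K_j).
\end{equation}
Put $\chi^{(0)}=\chi_{n_T}$ and $\chi^{(j)}=M_{K_j}\chi^{(j-1)}$.

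\begin{prop}\label{prop:series}
For $0\le j\le N$ and $f\in\cS$ we have $|\chi^{(j)}(f)|\le1$, and
\[
e_j(f):=\lim_{R\to\infty}\ \sup_{t\ge R,\ \Lambda\supset[-R,R]^{d-1}}\big|\omega\big(\tau_t^V(W(u_{-jL}f))\big)-\chi^{(j)}(f)\big|
\]
tends to zero as $L\to\infty$.
\end{prop}

\begin{proof}
By Duhamel's formula,
\[
\|\tau^V_t(W(f))-W(u_tf)\|\le\int_0^\infty\|[V_\Lambda,W(u_sf)]\|\,ds .
\]
The time shifts in $V$ differ from $s$ by at least $s+L/2$. So, by \eqref{eq:ccr}, the right side tends to zero as $L\to\infty$, uniformly in $\Lambda$. This proves the case $j=0$.

Let $j\ge1$ and $A=W(u_{-jL}f)$. For $0\le s\le L$ the Dyson series gives
\[
\tau_s^{V_j}(A)=\tau_{s-jL}\big(S^\Lambda_{[L/2-s,\,L/2]}(W(f))\big),
\]
where $S^\Lambda_I$ is \eqref{eq:dyson} for $K_j$, with all $x_i$ restricted to $\Lambda$. The time $s-jL$ is at distance at least $L/2$ from the shifts of the other scatterers. Hence Lemma~\ref{lem:tree} and \eqref{eq:ccr} imply
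\[
\|\tau^V_L(A)-\tau_L^{V_j}(A)\|\le\int_0^L\big\|[(V-V_j)_\Lambda,\tau_s^{V_j}(A)]\big\|\,ds\le C_\ell L^{-\ell}
\]
for every $\ell$, uniformly in $\Lambda$.

The measure representing $S^\Lambda_{[-L/2,L/2]}(W(f))$ converges to $\mu_f$ in total variation as $L\to\infty$ and $\Lambda\uparrow\bZ^{d-1}$. Writing $\tau^V_t=\tau^V_{t-L}\circ\tau^V_L$, we conclude that
\[
e_j(f)\le\int e_{j-1}(h)\,|\mu_f|(dh)+o(1)\qquad(L\to\infty).
\]
By induction $e_{j-1}\le2$ and $e_{j-1}\to0$ pointwise, so $e_j(f)\to0$. In particular $|\chi^{(j)}(f)|\le1$.
\end{proof}

A one-sided bound on the energy gained by each crystal will be enough, because the two gains cancel by \eqref{eq:cons}.

\begin{prop}\label{prop:flux}
Let $f\in\cS$ be supported in $\Omega_\alpha$ with $|f|^2<\gamma$, and let $\delta>0$. For the interface \eqref{eq:series},
\[
\liminf_{L\to\infty}\ \liminf_{t,\Lambda}\frac{\Delta(\gamma1_\alpha)}{|B|}\ \ge\ \frac{\Re\big(2-\chi^{(N)}(\delta f)-\chi^{(N)}(i\delta f)\big)}{\delta^2}-\frac{\|f\|^2}2-E_\alpha .
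\]
\end{prop}

\begin{proof}
Choose $\zeta\in C_c^\infty(\Omega_\alpha)$ with $0\le\zeta\le1$, equal to one on the part of $\Omega_\alpha$ where the test functions of $V$ are supported. Put $f'=\zeta(\gamma-|f|^2)^{1/2}$. By \eqref{eq:Delta} and \eqref{eq:planch},
\[
\Delta(\gamma1_\alpha)=\Delta(|f|^2+|f'|^2)=\sum_{h\in\{f,f'\}}\int_\bG\Big(\omega\big(U_t^*\cN(u_gh)U_t\big)-\int n_T|h|^2d\nu\Big)dg .
\]
By \eqref{eq:heis}, the integrand is bounded by $C\sum_j\int_B|\la u_gh,u_{g'}h_j\ra|\,dg'$. So the region $g\notin B$ contributes $o(|B|)$. Since $\cN(u_gf')\ge0$ and $|f|^2+|f'|^2\le\gamma1_\alpha$, we get
\[
\Delta(\gamma1_\alpha)\ge\int_B\omega\big(U_t^*\cN(u_gf)U_t\big)\,dg-E_\alpha|B|+o(|B|).
\]
Furthermore,
\[
\cN(h)=\tfrac12\big(\Phi(h)^2+\Phi(ih)^2-\|h\|^2\big)\ge\delta^{-2}\Re\big(2-W(\delta h)-W(i\delta h)\big)-\tfrac12\|h\|^2 .
\]

Finally, let $h\in\cS$, $g=(s,x)\in B$, and $s'=s+NL\le t$. Then
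\[
\big\|U_t^*W(u_gh)U_t-\tau^V_{s'}\big(W(u_{(-NL,x)}h)\big)\big\|\le\int_{s'}^\infty\|[\tau_{t'}(V_\Lambda),W(u_gh)]\|\,dt' ,
\]
which tends to zero as $L\to\infty$, uniformly in $g$, $t$ and $\Lambda$. After translating by $-x$, Proposition~\ref{prop:series} applies to all $g\in B$ outside a boundary layer of volume $o(|B|)$. Taking $h=\delta f$ and $h=i\delta f$ completes the proof.
\end{proof}

\subsection{The output of a single scatterer}
Let $K$ be a weak scatterer and let $n\ge0$ be smooth. Evaluating the innermost commutator in \eqref{eq:dyson}, we obtain the outgoing field $a'(f):=S_\bR(a(f))=a(f)+Y(f)$, where
\begin{equation}\label{eq:out}
Y(f)=\sum_l\int_\bG\la f,u_gh_l\ra\,\tau_g(X_l)\,dg,\qquad X_l=\frac{\kappa_l}{\sqrt2}\,S_{(-\infty,0)}(W(h_l)).
\end{equation}
For bounded $I$ and finite $\Lambda$, the map $S_I^\Lambda$ is conjugation by a unitary, and $S^\Lambda_I(a(f))-a(f)\to Y(f)$ in norm. Hence $a'$ satisfies the canonical commutation relations. Also, $(M_K\chi_n)(f)=\omega_n(e^{i\Phi'(f)})$, where $\Phi'=2^{-1/2}(a'+a'^*)$.

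\begin{lem}\label{lem:gauss}
There is a smooth function $n'\ge0$, equal to $n$ off the supports of the $h_l$, such that
\[
\omega_n\big(a'(f)^*a'(f)\big)=\int n'|f|^2d\nu
\]
for all $f\in\cS$ supported in one crystal. Moreover, if $\vartheta=\alpha\gamma^2$ on $\Omega_\alpha$, then
\[
\lim_{R\to\infty}(M_K\chi_n)(e^{iR\vartheta}f)=\chi_{n'}(f)\qquad\text{for all }f\in\cS .
\]
\end{lem}

We call $n'$ the \emph{output} of $K$ with input $n$.

\begin{proof}
Choose $\zeta_\alpha\in C_c^\infty(\Omega_\alpha)$ equal to one on $\Omega_\alpha\cap\operatorname{supp}f$. By \eqref{eq:planch} and \eqref{eq:out},
\begin{equation}\label{eq:rep}
a'(f)=\sum_c\int_\bG w_c(g)\,\tau_g(Z_c)\,dg,\qquad w_c(g)=\la f,u_g\eta_c\ra,
\end{equation}
where $(\eta_c,Z_c)$ runs over the pairs $(\zeta_\alpha,a(\zeta_\alpha))$ and $(h_l,X_l)$.

We first show that the truncated correlation functions of the $\tau_g(Z_c)$ and their adjoints decay rapidly in the diameter of the set of points $g$. We have
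\[
\omega_n\big(W(f_1)\cdots W(f_m)\big)=\prod_i\chi_n(f_i)\prod_{i<j}e^{-z_{ij}},\qquad z_{ij}=\omega_n\big(\Phi(f_i)\Phi(f_j)\big).
\]
Divide the factors into two groups, and let $z$ be the sum of the $z_{ij}$ between the groups. The expectation is $e^{-z}$ times the product of the two group expectations. All three expectations have modulus at most one, so factorization holds with error at most $2|z|$. Insertions of field operators are obtained by differentiation and only add polynomial factors in the $z_{ij}$.

Since $n$ is smooth, $\omega_n(\Phi(h)\Phi(u_gh'))$ decays rapidly in $g$ for $h,h'\in\cS$. By Lemma~\ref{lem:tree}, the moments of the $\tau_g(Z_c)$ and their adjoints therefore factorize up to $O(D^{-\ell})$, for every $\ell$, when the two groups are at distance $D$. Any $m$ points of diameter $D$ split into two groups at distance at least $D/m$. The asserted decay follows.

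Now replace $f$ by $f_R=e^{iR\vartheta}f$ in \eqref{eq:rep}. The norms $\|w_c\|_2$ stay bounded, while $\|w_c\|_\infty=O(R^{-1/2})$ by van der Corput's lemma in the variable $\gamma$. By H\"older's inequality, the cumulant of $\Phi'(f_R)$ of order $m\ge3$ is at most $C\max_c\|w_c\|_m^m$, which tends to zero. The mean vanishes because $\int w_c\,dg=0$.

It remains to compute the variance. The Fourier transforms of all the $w_c$ are supported at frequencies of one sign, so $\omega_n(a'(f)^2)=0$. Fourier transformation of the two-point functions gives
\[
\omega_n\big(a'(f)^*a'(f)\big)=\sum_{\alpha,\alpha'}\int f_\alpha(\xi)\,n'_{\alpha\alpha'}(\xi)\,\overline{f_{\alpha'}(\xi)}\,\frac{d\xi}{(2\pi)^d},
\]
where $f_\alpha$ is the restriction of $f$ to $\Omega_\alpha$, and the $n'_{\alpha\alpha'}$ are smooth. Set $n'=n'_{\alpha\alpha}$ on $\Omega_\alpha$. For $f_R$, the diagonal terms do not depend on $R$, and the other terms tend to zero by the Riemann--Lebesgue lemma. Thus the moments of $\Phi'(f_R)$ converge to those of a centered Gaussian with variance $\|f\|_{n'}^2/2$, and the characteristic functions converge as well.
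\end{proof}

The constants in the last proof depend on derivatives of $n$. The next estimate, which we will iterate, does not.

\begin{lem}\label{lem:second}
Let $K=K^*\in\cW$ and $\bar n>0$. Let $n\ge0$ be smooth, with $n\le\bar n$ on the supports of the $h_l$. For small $\lambda$, the output $n_\lambda$ of $\lambda K$ satisfies
\[
\|n_\lambda-n-\lambda^2\mathcal C_K(n)\|_\infty\le C\lambda^3,
\]
where $C$ and the range of $\lambda$ depend only on $K$ and $\bar n$. The function $\mathcal C_K(n)$ is determined by
\begin{equation}\label{eq:CK}
\int b\,\mathcal C_K(n)\,d\nu=-\frac12\int_\bG\omega_n\big([K_g,[K,\dG(b)]]\big)\,dg
\end{equation}
for $b=|f|^2$, with $f\in\cS$ supported in one crystal.
\end{lem}

\begin{proof}
We have
\begin{equation}\label{eq:nl}
\int(n_\lambda-n)|f|^2d\nu=2\Re\omega_n\big(a^*(f)Y(f)\big)+\omega_n\big(Y(f)^*Y(f)\big).
\end{equation}
Let $w,w'$ be two of the functions $\la f,u_gh_l\ra$. They have integral zero and $L^2$ norm at most $C\|f\|$. Let $h$ and $h'$ be sums of $j$ and $j'$ translates of the $h_l$, respectively.

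Since $|\omega_n(a^*(f)W(h))|\le|\la h,nf\ra|$, Plancherel's theorem gives
\[
\Big|\int w(g)\,\omega_n\big(a^*(f)W(u_gh)\big)\,dg\Big|\le Cj\|f\|^2 .
\]
Next, $\omega_n(W(h)^*W(u_gh'))=\chi_n(h)\chi_n(h')e^{z(g)}$. Here $z$ is the Fourier transform of a function that is bounded by $Cjj'$ and supported in a fixed compact set. Split $e^z$ into $1$, $z$, and a remainder. The constant is annihilated by $w$. Convolution with $z$ has norm at most $Cjj'$ on $L^2(\bG)$. The remainder, multiplied by $\chi_n(h)\chi_n(h')$, is at most $3|z|^2$, so its $L^1$ norm is at most $C(jj')^2$. Hence
\[
\Big|\iint\overline{w(g)}\,w'(g')\,\omega_n\big(W(u_gh)^*W(u_{g'}h')\big)\,dg\,dg'\Big|\le C(jj')^2\|f\|^2 .
\]
These bounds and Lemma~\ref{lem:tree} show that \eqref{eq:nl} is a power series in $\lambda$ whose coefficient of order $j$ is at most $C^j\|f\|^2$.

By the Leibniz rule, the coefficients are those of the series $\omega_n(S_\bR(\cN(f)))$. We use the invariance of $\omega_n$ under $\tau_g$ and \eqref{eq:planch}. The first-order coefficient is then $i\omega_n([K,\dG(b)])$. It vanishes, because $\omega_n$ is invariant under $W(h)\mapsto W(e^{irb}h)$. The second-order coefficient is
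\[
-\int_{t<0}\omega_n\big([K_g,[K,\dG(b)]]\big)\,dg .
\]
By the Jacobi identity and the same two invariances, the integrand is even in $g$. This gives \eqref{eq:CK}. Since $f$ is arbitrary, the bound $C\lambda^3\|f\|^2$ on the remainder is a bound in the supremum norm.
\end{proof}

\section{Collision Operators}\label{sec:coll}

We show here that the operators $\mathcal C_K$ can move $n$ in essentially any direction that conserves energy and increases entropy. In this section $n$ ranges over non-negative functions with a fixed upper bound on a sufficiently large compact subset of $\Omega$. The word ``uniformly'' refers to this set of functions and to the supremum norm.

\subsection{Polynomial interactions}
By a \emph{polynomial} we mean a finite, formally self-adjoint sum
\[
P=\sum_{r,s}\int A_{rs}(k;k')\,a^*(k_1)\cdots a^*(k_r)\,a(k_1')\cdots a(k_s')\,d\nu^{r+s}
\]
with continuous, compactly supported kernels. In such expressions $k_i$ and $k'_j$ denote points of $\Omega$. Wick ordering with respect to $\omega_n$ rewrites $P$ with new kernels $A^n_{rs}$, symmetric in each group of variables. They are obtained by setting pairs of variables $k_i=k'_j$ and integrating them against $n\,d\nu$. Put
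\[
d\varsigma=(2\pi)^d\,\delta\Big(\sum_i\xi(k_i)-\sum_j\xi(k'_j)\Big)\,d\nu^{r+s},\qquad [b]=\sum_ib(k_i)-\sum_jb(k'_j).
\]
We define $\mathcal C_P(n)$ by the golden rule
\begin{equation}\label{eq:golden}
\int b\,\mathcal C_P(n)\,d\nu=\sum_{r,s\ge1}r!\,s!\int|A^n_{rs}|^2\,[b]\,\prod_i\big(1+n(k_i)\big)\prod_jn(k'_j)\,d\varsigma .
\end{equation}
With any one variable fixed, the delta function can be used to eliminate another. Hence $\mathcal C_P(n)$ is a bounded function. On bounded sets it is Lipschitz in $n$, and in kernels with fixed compact support, for the supremum norms.

\begin{lem}\label{lem:poly}
For every polynomial $P$, the map $\mathcal C_P$ is a uniform limit, on smooth $n$, of maps $\mathcal C_K$ with $K=K^*\in\cW$.
\end{lem}

\begin{proof}
After approximating the kernels by sums of smooth tensor products, we may assume that $P$ is a self-adjoint non-commutative polynomial in finitely many fields $\Phi(h)$ with $h\in\cS$. By Wick's theorem, the right side of \eqref{eq:CK} with $K=P$ is then \eqref{eq:golden}. Terms with $r=0$ or $s=0$ do not contribute, since $\gamma>0$.

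Let $K^\delta$ be obtained from $P$ by replacing each $\Phi(h)$ by $(W(\delta h)-W(-\delta h))/2i\delta$. For $K^\delta$, the integrand in \eqref{eq:CK} is a finite sum of terms
\[
c(\delta)\,\dot z(g)\,e^{\delta^2z(g)} .
\]
Here $c$ is a power of $\delta$ times an entire function, and it is uniformly bounded on $|\delta|=1$. The functions $z$ and $\dot z$ decay rapidly. The first is the Fourier transform of a uniformly bounded function with fixed compact support. The second is the Fourier transform of a function that vanishes near zero and has $L^1$ norm at most $C\|b\|_1$.

Splitting the exponential as in the proof of Lemma~\ref{lem:second}, we see that the integral over $g$ is at most $C\|b\|_1$ on the complex circle $|\delta|=1$. As $\delta\to0$ along the reals, the full integrand tends to the one for $P$, so its singularity at zero is removable. By the maximum principle it decays rapidly in $g$, uniformly for $|\delta|\le1$. The integral is thus analytic in the unit disc, and the Schwarz lemma gives $\|\mathcal C_{K^\delta}(n)-\mathcal C_P(n)\|_\infty\le C|\delta|$.
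\end{proof}

\subsection{Reactions}
Let $A\ge0$ be continuous and symmetric in each group of variables. Suppose it is supported in $\Omega_+^r\times\Omega_-^s$, where $r,s\ge2$ and $\Omega_\pm\subset\Omega$ are disjoint compact sets. The \emph{reaction} with kernel $A$ is the polynomial
\[
P=(r!\,s!)^{-1/2}\int A\,a^*(k_1)\cdots a^*(k_r)\,a(k'_1)\cdots a(k'_s)\,d\nu^{r+s}+\text{adjoint}.
\]
Wick ordering does not change it, so \eqref{eq:golden} becomes
\begin{equation}\label{eq:react}
\int b\,\mathcal C_P(n)\,d\nu=\int A^2\,[b]\,\mathfrak b(n)\,d\varsigma,
\end{equation}
where
\[
\mathfrak b(n)=\prod_i(1+n(k_i))\prod_jn(k'_j)-\prod_in(k_i)\prod_j(1+n(k'_j)).
\]
For $n>0$, we have $\mathfrak b(n)>0$ exactly when $[\log(1+1/n)]>0$. Define $v_A$ by $\int b\,v_A\,d\nu=\int A^2[b]\,d\varsigma$. If $\mathfrak b(n)>0$ on the support of $A$, then the reaction with kernel $A/\sqrt{\mathfrak b(n)}$ satisfies $\mathcal C_P(n)=v_A$.

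We call a function on $\Omega$ \emph{even} if it is invariant under $k_\parallel\mapsto-k_\parallel$.

\begin{lem}\label{lem:react}
Let $v\in C_c(\Omega)$ be real and even, and let $y\in C(\Omega)$ be real. Suppose that
\[
\int\gamma v\,d\nu=0,\qquad \int yv\,d\nu>0,
\]
and put $\eta=\int yv\,d\nu\,/\,(4\|v\|_1)$. For every $\eps>0$ there is a kernel $A$ as above, with all variables in any prescribed neighborhood of $\operatorname{supp}v$, such that:
\begin{enumerate}
\item[(i)] $\|v_A-v\|_\infty\le\eps$;
\item[(ii)] $[y']>0$ on the support of $A$ whenever $|y'-y|\le\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
After an arbitrarily small change of $v$ that preserves the hypotheses, its positive and negative parts $v_\pm$ have disjoint supports. For large $M$, put
\[
r=2\big\lfloor M\|v_+\|_1\big\rfloor,\qquad s=2\big\lfloor M\|v_-\|_1\big\rfloor .
\]
Choose $r/2$ points with density proportional to $v_+$ and $s/2$ points with density proportional to $v_-$, all independently. Adjoin their mirror images under $k_\parallel\mapsto-k_\parallel$. This gives a random point $(k;k')\in\Omega^{r+s}$ whose parallel momenta sum to zero in each group. By Chebyshev's inequality, the event
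\[
|[\gamma]|\le M^{2/3},\qquad \Big|[y]-2M\int yv\,d\nu\Big|\le M^{2/3}
\]
has probability tending to one. On this event, lower the frequency of every $k_i$ by $[\gamma]/r$, keeping its parallel momentum. The new point satisfies the constraint in $\varsigma$. Let $\pi$ be its law, restricted to the event, symmetrized in each group, and divided by $2M$.

We claim that the function $v_\pi$ defined by $\int b\,v_\pi\,d\nu=\int[b]\,d\pi$ converges uniformly to $v$. To see this, condition on all the sampled points but one. With probability tending to one, the event then holds for every value of the remaining point. That point is moved by an affine change of frequency which is uniformly close to the identity. Its conditional density is therefore uniformly close to $v_\pm/\|v_\pm\|_1$. On the exceptional set the conditional density stays bounded. The mirror images contribute the same, since $v$ is even. This proves the claim.

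The shifts change $[y]$ by $o(M)$. Hence $[y]\ge\frac32M\int yv\,d\nu$ on the support of $\pi$ when $M$ is large. Fix such an $M$. In the coordinates $\xi$, the constraint defines a closed subgroup of $(\bR\times\bT^{d-1})^{r+s}$, and $\varsigma$ is a Haar measure on it. Convolve $\pi$ with a smooth, permutation-symmetric probability density of small support on this subgroup, keeping the crystal labels fixed. The result has the form $A^2d\varsigma$ with $A$ continuous, and we extend $A$ to a small neighborhood. Then (i) holds, and $[y]\ge M\int yv\,d\nu$ on the support of $A$. Since $r+s\le2M\|v\|_1$, this gives (ii), with room to spare for the initial change of $v$.
\end{proof}

To treat several pairs of temperatures at once, we need to switch a reaction on or off according to the occupation of modes that do not take part in it.

\begin{lem}\label{lem:gate}
Let $P$ be a reaction. Let $f_1,\dots,f_m\in\cS$ be each supported in one crystal and away from $\Omega_\pm$. For real numbers $e_i$, put
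\[
\theta(n)=\prod_{i=1}^m\Big(\int n|f_i|^2d\nu-e_i\Big).
\]
Then $\theta(n)^2\mathcal C_P(n)$ is a uniform limit of collision operators of polynomials.
\end{lem}

\begin{proof}
Let $N_i$ be the quadratic polynomial with kernel
\[
f_i(k)\overline{f_i(k')}\,\big(1-|\xi(k)-\xi(k')|/\delta\big)_+ .
\]
Let $\Theta$ be the normal-ordered product of the $N_i-e_i$, and consider the polynomial $P\Theta$.

After Wick ordering with respect to $\omega_n$, the constant term of $\Theta$ is $\theta(n)+O(\delta^d)$. Indeed, contracting each $N_i$ with itself gives $\theta(n)$, and any other full contraction confines two integration variables to within distance $\delta$. Every remaining term of $\Theta$ has a uniformly bounded kernel, supported where some two of its variables are within distance $m\delta$.

There are no contractions between $P$ and $\Theta$. In \eqref{eq:golden}, the constant term of $\Theta$ therefore contributes $(\theta(n)+O(\delta^d))^2\mathcal C_P(n)$. It has no cross terms with the others, because the supports are disjoint. In each of the other terms, fix any one variable and use the delta function to eliminate a different variable belonging to $P$. What remains is the integral of a bounded function over a set of measure $O(\delta^d)$. Now let $\delta\to0$.
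\end{proof}

\subsection{Paths of increasing entropy}
Along Planck distributions, the entropy $\Sigma(J)$ increases only until the two temperatures meet. To go further, we first store part of the available free energy in a non-thermal distribution.

\begin{lem}\label{lem:path}
Let $J$ lie strictly between $0$ and $J_{\max}(T)$. There is a path $n_t=n_T+\int_0^tv_{t'}\,dt'$, $0\le t\le1$, of strictly positive functions with the following properties. The $v_t$ are continuous, even, supported in a fixed compact set, and piecewise continuous in $t$ for the supremum norm. Moreover,
\[
\int_{\Omega_2}\gamma v_t\,d\nu=-\int_{\Omega_1}\gamma v_t\,d\nu=J,\qquad \inf_t\int\log(1+1/n_t)\,v_t\,d\nu>0 .
\]
\end{lem}

\begin{proof}
We have $\Sigma(J)>\Sigma(0)$, $E_1-J>0$ and $E_2+J>0$. We first work on the compact set $\Omega'=\{\sin k_1\ge\eps\}$. Let $\pi_t$ be the function on $\Omega'$ which is a Planck distribution in each crystal, and whose energy fluxes differ from those of $n_T|_{\Omega'}$ by $-tJ$ and $tJ$. Its entropy $\int_{\Omega'}s(\pi_t)\,d\nu$ is concave in $t$. For small $\eps$ it is larger at $t=1$ than at $t=0$.

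Let $\rho_t$ be positive, continuous and even on $\Omega'$, affine in $t$, and with the same energy fluxes as $\pi_t$. Since $s(0)=0$ and $s$ grows sublinearly, we can concentrate $\rho_t$ on so small a set that its entropy is always below that of $\pi_0$. Put
\[
S(t,a)=\int_{\Omega'}s\big((1-a)\pi_t+a\rho_t\big)\,d\nu .
\]
Then $\partial_aS(t,0)=0$ and $\partial_a^2S<0$, so $\partial_aS<0$ for $a>0$.

On a short interval $[0,t_0]$ take $a(t)=t$. There $S(t,t)$ has positive derivative, and $S(t_0,t_0)<S(1,0)$. Choose a strictly increasing affine function $\phi$ with $\phi(t_0)=S(t_0,t_0)$ and $\phi(1)<S(1,0)$. By concavity,
\[
S(t,1)<\phi(t)<S(t,0)\qquad(t_0\le t\le1).
\]
So the equation $S(t,a(t))=\phi(t)$ defines a smooth function $a(t)\in(0,1)$ on $[t_0,1]$. Since $s'(n)=\log(1+1/n)$, the velocity $\tilde v_t$ of the path $(1-a(t))\pi_t+a(t)\rho_t$ has the required properties on $\Omega'$.

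It remains to remove the discontinuity at $\partial\Omega'$. Multiply $\tilde v_t$ by an even continuous cutoff $0\le\zeta\le1$ supported in the interior of $\Omega'$. Restore the two energy integrals by adding a multiple of a fixed even bump function in each crystal. As $\zeta\uparrow1$, these multiples tend to zero, and the path stays bounded and bounded away from zero on $\Omega'$. The entropy derivative then converges uniformly in $t$, so it remains positive.
\end{proof}

\section{Existence of the Interfaces}\label{sec:exist}

We are now in a position to show that Theorem~\ref{thm:upper} is the only restriction on the flux.

\begin{thm}\label{thm:exist}
Let $\cT$ be a finite set of pairs of positive temperatures. For each $T\in\cT$, let $J_T$ be admissible at $T$, and let $\eps>0$. Then there is an interface $V\in\cW$ such that, for every $T\in\cT$, all limiting fluxes of $V$ at $T$ lie within $\eps$ of $J_T$.
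\end{thm}

\begin{proof}
\emph{Step 1: attainable occupations.} Let $\cR_0$ be the set of all families
\[
\big(M_{K_N}\cdots M_{K_1}\chi_{n_T}\big)_{T\in\cT},
\]
where $N\ge0$ and the weak scatterers $K_j$ do not depend on $T$. By Proposition~\ref{prop:series}, these functions are bounded by one. On the Borel functions on $\cS$ that are bounded by one, consider the weakest topology for which integration against every finite measure is continuous. Let $\cR$ be the closure of $\cR_0$.

The set $\cR$ is invariant under every $M_K$. Indeed, let a net $\chi_i$ in $\cR_0$ converge to $\chi$. Then $M_K\chi_i\to M_K\chi$ pointwise, so $|M_K\chi|\le1$. If a finite measure $\mu$ is carried by a set on which $\|\mu_f\|$ is bounded, then $\int M_K\chi_i\,d\mu\to\int M_K\chi\,d\mu$ by Fubini's theorem. Such measures are dense in total variation, so $M_K\chi_i\to M_K\chi$.

For smooth real $\vartheta$, the set $\cR$ is also invariant under $\chi\mapsto\chi(e^{i\vartheta}\,\cdot\,)$. This map is continuous and fixes $\chi_{n_T}$. On $\cR_0$ it amounts to replacing every test function $h_l$ by $e^{-i\vartheta}h_l$, which preserves weakness.

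Call a family $(n^T)_{T\in\cT}$ of smooth non-negative functions \emph{attainable} if $(\chi_{n^T})_{T\in\cT}\in\cR$. The family $(n_T)$ is attainable. By Lemma~\ref{lem:gauss} and dominated convergence, a weak scatterer maps an attainable family of inputs to an attainable family of outputs.

\emph{Step 2: a kinetic equation.} Changing the $J_T$ slightly, we may assume that each is either zero or strictly between $0$ and $J_{\max}(T)$. For each $T$ with $J_T\ne0$, take the path $n_t$ of Lemma~\ref{lem:path}. Divide $[0,1]$ into short intervals on which $v_t$ is continuous. On each of them, apply Lemma~\ref{lem:react} to $v=v_t$ and $y=\log(1+1/n_t)$ at one interior time. Let $A_t$ be the resulting piecewise constant kernel, and put
\[
\hat n_t=n_T+\int_0^tv_{A_{t'}}\,dt' .
\]
We can make $\hat n_t$ as close to $n_t$ as we wish, uniformly in $t$, while the numbers $\eta$ in Lemma~\ref{lem:react} stay bounded below. Hence we may assume that $\hat n_t>0$ and that $\mathfrak b(\hat n_t)>0$ on the support of $A_t$. By \eqref{eq:react}, the reaction $P_t$ with kernel $A_t/\sqrt{\mathfrak b(\hat n_t)}$ satisfies $\partial_t\hat n_t=\mathcal C_{P_t}(\hat n_t)$.

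All these reactions, for all $T$, involve only a compact set of modes. Choose non-zero $f_\alpha\in C_c^\infty(\Omega_\alpha)$ supported outside this set. For each $T'\in\cT\setminus\{T\}$, choose $\alpha=\alpha(T')$ with $T'_\alpha\neq T_\alpha$, and put
\[
\theta_T(n)=\prod_{T'\ne T}\frac{\int(n-n_{T'})|f_{\alpha(T')}|^2\,d\nu}{\int(n_T-n_{T'})|f_{\alpha(T')}|^2\,d\nu}.
\]
Then $\hat n_t$ solves $\partial_tn=\theta_T(n)^2\mathcal C_{P_t}(n)$. On the other hand, any function that agrees with some $n_{T'}$, $T'\ne T$, on the supports of $f_1$ and $f_2$ is a stationary solution.

Running these equations one after the other, we obtain a single equation
\begin{equation}\label{eq:kin}
\partial_tn=\mathcal F_t(n)
\end{equation}
on a finite time interval. Its right side is Lipschitz in $n$ on bounded sets and piecewise continuous in $t$. For every $T\in\cT$, the solution starting at $n_T$ ends at a function whose two energy fluxes are within $\eps$ of $E_1-J_T$ and $E_2+J_T$.

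\emph{Step 3: the Euler scheme.} Fix a compact subset of $\Omega$ whose interior contains all the modes used so far. Let $\bar n-1$ bound these solutions on it. Given $\eps'>0$, Lemmas~\ref{lem:poly} and~\ref{lem:gate} provide self-adjoint $K(t)\in\cW$, piecewise constant in $t$, such that
\[
\|\mathcal C_{K(t)}(n)-\mathcal F_t(n)\|_\infty\le\eps'
\]
for all smooth $n\ge0$ bounded by $\bar n$ on that set.

Starting from $(n_T)$, apply the weak scatterers $\lambda K(j\lambda^2)$ for $j=0,1,2,\dots$, until $j\lambda^2$ reaches the end of the time interval. By Step 1, every iterate is attainable. By Lemma~\ref{lem:second}, this is an Euler scheme for \eqref{eq:kin} with step $\lambda^2$ and an additional error of at most $\eps'\lambda^2+O(\lambda^3)$ per step. By Gronwall's inequality, the iterates stay within $C\eps'+o(1)$ of the solutions as $\lambda\to0$, where $C$ depends only on $\mathcal F$ and $\bar n$. In particular, they remain below $\bar n$ if $\eps'$ and then $\lambda$ are small.

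We conclude that there is an attainable family $(n^T)$ with
\[
\int_{\Omega_1}\gamma n^Td\nu\ge E_1-J_T-2\eps,\qquad \int_{\Omega_2}\gamma n^Td\nu\ge E_2+J_T-2\eps\qquad(T\in\cT).
\]

\emph{Step 4: the interface.} Choose $\varphi_\alpha\in C_c^\infty(\Omega_\alpha)$ with $|\varphi_\alpha|^2<\gamma$ and
\[
\int n^T|\varphi_\alpha|^2d\nu\ge\int_{\Omega_\alpha}\gamma n^Td\nu-\eps\qquad(T\in\cT).
\]
For any $n$ and $f$,
\[
\lim_{\delta\to0}\ \frac{2-\chi_n(\delta f)-\chi_n(i\delta f)}{\delta^2}-\frac{\|f\|^2}{2}=\int n|f|^2d\nu .
\]
Fix $\delta$ small. Since $(\chi_{n^T})\in\cR$, some element of $\cR_0$ approximates it as well as we wish at the four points $\delta\varphi_\alpha$, $i\delta\varphi_\alpha$. Let $V$ be the corresponding interface \eqref{eq:series}, with $L$ large. Proposition~\ref{prop:flux} then gives, for every $T\in\cT$,
\[
\liminf_{t,\Lambda}\frac{\Delta(\gamma1_1)}{|B|}\ge-J_T-4\eps,\qquad \liminf_{t,\Lambda}\frac{\Delta(\gamma1_2)}{|B|}\ge J_T-4\eps .
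\]
By \eqref{eq:cons}, every limiting flux lies within $4\eps$ of $J_T$. Since $\eps$ is arbitrary, the theorem follows.
\end{proof}

The statements made in the introduction are special cases of the two theorems.

\begin{cor}
Let $T_1>T_2>0$ and $\eps>0$.
\begin{enumerate}
\item[(i)] The supremum of the limiting fluxes at $(T_1,T_2)$, taken over all interfaces, is $J_{\max}(T_1,T_2)$. Divided by $T_1-T_2$, it tends to \eqref{eq:harm} as $T_1\downarrow T_2$.
\item[(ii)] There is an interface whose limiting fluxes exceed $J_{\max}(T_1,T_2)-\eps$ at $(T_1,T_2)$ and have modulus less than $\eps$ at $(T_2,T_1)$.
\item[(iii)] For any $T_1'>T_1$, there is an interface whose limiting fluxes exceed $J_{\max}(T_1,T_2)-\eps$ at $(T_1,T_2)$ and are less than $\eps$ at $(T_1',T_2)$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (i) follows from Theorems~\ref{thm:upper} and~\ref{thm:exist} and from \eqref{eq:lin}. For (ii) and (iii), apply Theorem~\ref{thm:exist} to the two pairs, with the values $J_{\max}(T_1,T_2)$ and $0$.
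\end{proof}

\end{document}
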